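\documentclass[11pt]{article}
\usepackage{amsthm,amssymb,amsmath,cite,array}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\calH}{\mathcal{H}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Dsk}{\mathbb{D}}
\newcommand{\VR}{\mathrm{VR}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\id}{\mathrm{id}}
\newcolumntype{P}[1]{>{\centering\arraybackslash}m{#1}}

\title{Rips complexes of higher-rank hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A metric space is $(n,\delta)$-hyperbolic if it satisfies a $2(n+1)$-point inequality, due to Dress for $\delta=0$ and to J{\o}rgensen and Lang in general.
For $n=1$ this is Gromov hyperbolicity, and for $\delta=0$ it says that the injective hull of every finite subset has dimension at most $n$.
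By a theorem of Rips, a geodesic Gromov hyperbolic space has no holes at large scales.
We prove a counterpart for every $n$: in a geodesic $(n,\delta)$-hyperbolic space, each $k$-sphere in the Rips complex at a scale $r\ge\delta$ is null-homotopic at scale $C(n,k)\,r$.
No curvature condition, combing or local compactness is assumed.
It follows that every group acting geometrically on such a space is of type $F_\infty$, and that every proper geodesic space with a finite-dimensional injective hull is contractible.
The method applies to two further classes.
We show that every closed subset of a finite-dimensional normed space that is geodesic in the induced metric is contractible, and that a group acting properly on a finite-dimensional median graph with a weakly quasiconvex orbit is of type $F_\infty$.
\end{abstract}

\section{Introduction}
The \emph{Rips complex} $\VR_r(X)$ of a metric space $X$ is the simplicial complex whose simplices are the finite subsets of $X$ of diameter at most $r$.
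The \emph{injective hull} $\calH(X)$ is the smallest injective metric space containing $X$ isometrically~\cite{isbell,dress}, and the \emph{combinatorial dimension} of $X$ is the supremum of $\dim\calH(A)$ over the finite subsets $A$ of $X$.
Dress~\cite{dress} characterized combinatorial dimension at most $n$ by an inequality on $2(n+1)$ points.
J{\o}rgensen and Lang~\cite{JL} added an error term $2\delta$ to this inequality and called the resulting spaces \emph{$(n,\delta)$-hyperbolic}.
The case $n=1$ is exactly Gromov's $\delta$-hyperbolicity.
The class contains all subsets of $\ell_\infty$-products of $n$ $\delta$-hyperbolic spaces, and every Helly group and every hierarchically hyperbolic group acts geometrically on an $(n,\delta)$-hyperbolic space for some $n$ and $\delta$~\cite{JL}.

Several features of hyperbolic spaces have higher-rank versions.
An $(n,\delta)$-hyperbolic space has slim $(n+1)$-simplices and asymptotic rank at most $n$, and its injective hull is again $(n,\delta)$-hyperbolic~\cite{JL}.
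Further analogues are known for spaces of asymptotic rank at most $n$ that have a convex bicombing or satisfy coning inequalities~\cite{KL,GL}.
There, the ability to fill cycles is a hypothesis.
In rank one it is a conclusion: Rips proved that $\VR_r(X)$ is contractible for large $r$ whenever $X$ is geodesic and hyperbolic~\cite{gromov}, and this is the source of the finiteness properties of hyperbolic groups.
The basic finiteness question for the higher-rank class is whether the $2(n+1)$-point inequality alone also rules out holes in a geodesic space.
We have not seen it stated as a conjecture.
The circle violates the inequality for every $n$, so the case of loops can be deduced from Hoda's work on strongly shortcut spaces~\cite{hoda1,hoda2}.
To our knowledge, the question was unanswered for spheres of every dimension $k\ge2$, even for geodesic subsets of $\ell_\infty^{\,n}$.

The obstacle is visible in the injective hull.
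A geodesic hyperbolic space is at bounded distance from its hull~\cite{lang}, and Rips' theorem follows from this~\cite{LMO,BR}.
For the same reason, the question is easy for coarsely injective spaces, which include those used for Helly groups and hierarchically hyperbolic groups in~\cite{JL}.
In higher rank, however, a geodesic space can be arbitrarily far from its hull.
In the plane $x+y+z=0$ of $\ell_\infty^{\,3}$, the three balls of radius $3R/2$ centered at the permutations of $(2R,-R,-R)$ meet pairwise, but they have a common point only when the radius reaches $2R$.

We contract a sphere in a ball by pushing it toward the center one unit at a time, and subdividing it after each push.
This scheme goes back to Cannon~\cite{cannon} for loops and was used by Elder~\cite{elder} for $2$-spheres.
Its difficulty is that the subdivisions need fillings of controlled size, while a sphere pushed all the way to a distant center may grow without control.
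Our solution is to move the center toward the sphere, and to push the sphere only when it is about to leave the shrinking ball.
Each forced push leaves a witness, and the witnesses form a configuration that we call a \emph{ladder}.
A space of finite rank has no long ladders, so only boundedly many rounds of pushing occur.

\begin{table}[h]
\centering\small
\begin{tabular}{P{3.4cm}|P{2.3cm}|P{3.6cm}|P{4.4cm}}
Ambient space & Maximum ladder length & Roughly geodesic subsets & Complete geodesic subsets \\ \hline
$(n,\delta)$-Hyperbolic & $n$ & coarsely $k$-connected for all $k$ & if $\delta=0$: weakly contractible, and contractible if proper \\ \hline
Normed, of dimension $n$ & $(2q+1)^n$ & coarsely $k$-connected for all $k$ & contractible \\ \hline
Median, of rank $n$ & $n+1$ & coarsely $k$-connected for all $k$ & weakly contractible
\end{tabular}
\caption{\label{tab}Results for the three classes. The second column gives upper bounds, and $q$ is the growth factor of the ladder.}
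\end{table}

Table~\ref{tab} lists what we obtain.
Section~\ref{sec:ladders} introduces ladders and proves a filling theorem for all spaces without long ladders.
Section~\ref{sec:hyp} applies it to $(n,\delta)$-hyperbolic spaces and answers the question above: spheres of every dimension can be filled, and the associated groups are of type $F_\infty$.
Section~\ref{sec:normed} treats geodesic subsets of an arbitrary finite-dimensional normed space.
Section~\ref{sec:median} treats median spaces of finite rank and subgroups of cubulated groups.
In one respect our conclusion is weaker than that of Rips: the scale at which a $k$-sphere is filled depends on $k$, and we do not prove that any single Rips complex is contractible.

\section{Preliminaries}\label{sec:prelim}
All balls are closed: $B(p,R)=\{x\in X: d(p,x)\le R\}$.
Subsets always carry the induced metric.
A space is \emph{proper} if its balls are compact.
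For $\theta>0$, a \emph{$\theta$-rough geodesic} from $x$ to $y$ is a map $\gamma\colon[0,d(x,y)]\to X$ with endpoints $x$ and $y$ such that
\[
\bigl|\,d(\gamma(t),\gamma(t'))-|t-t'|\,\bigr|\le\theta\qquad\text{for all } t,t'.
\]
The space $X$ is \emph{$\theta$-roughly geodesic} if any two of its points are joined by such a map, and \emph{roughly geodesic} if this holds for some $\theta$.
The vertex set of a connected graph is $1$-roughly geodesic, and a geodesic space is $\theta$-roughly geodesic for every $\theta>0$.

A subset $X$ of a space $Y$ is \emph{weakly quasiconvex} if, for some $c>0$, any two points of $X$ are joined by \emph{at least one} $c$-rough geodesic of $Y$ all of whose points are within distance $c$ of a point of $X$.
Replacing these points by nearby points of $X$ shows that $X$ is then $3c$-roughly geodesic.

We write $\Dsk^{k+1}$ for the Euclidean unit ball and $\Sph^k$ for its boundary.
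A space is \emph{weakly contractible} if every continuous map from a sphere into it is null-homotopic.
A metric space $X$ is \emph{coarsely $k$-connected} if for every $r$ there is an $r'\ge r$ such that each continuous map $\Sph^j\to\VR_r(X)$ with $j\le k$ is null-homotopic in $\VR_{r'}(X)$.
A group is of \emph{type $F_\infty$} if it has a classifying space with finitely many cells in each dimension.
An isometric action of a group on $X$ is \emph{proper} if each bounded set meets only finitely many of its translates, counted with multiplicity.
It is \emph{geometric} if, in addition, the translates of some bounded set cover $X$.
The next statement combines the \v{S}varc--Milnor lemma with Brown's criterion.

\begin{proposition}\cite{brownKS,alonso,DK}\label{prop:brown}
If a group acts geometrically on a roughly geodesic space that is coarsely $k$-connected for every $k$, then it is of type $F_\infty$.
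\end{proposition}

\begin{proposition}\cite{borsuk,hu}\label{prop:AR}
A separable metric space of covering dimension at most $m$ that is $m$-connected and locally $m$-connected is an absolute retract. In particular, it is contractible.
\end{proposition}

It is convenient to replace maps into Rips complexes by maps with small jumps.
A map $f$ from a topological space $P$ to $X$ is \emph{$r$-continuous} if each $z\in P$ has a neighborhood on which $d(f(z),f(\cdot))\le r$.
We write $d(f,g)=\sup_z d(f(z),g(z))$ and $\diam f=\diam f(P)$.

\begin{lemma}\label{lem:basic}
Let $P$ be a compact polyhedron and let $f,g\colon P\to X$.
\begin{enumerate}[(i),nosep]
\item If $f$ is $r$-continuous on each of finitely many closed sets covering $P$, then $f$ is $r$-continuous.
\item If $f$ is $r$-continuous and $d(f,g)\le a$, then $g$ is $(r+2a)$-continuous.
\item If $f$ is $r$-continuous, then every triangulation of $P$ has a subdivision in which the image of each simplex has diameter at most $2r$.
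\item Let $f_0,\dots,f_m\colon\Sph^k\to X$ be $r$-continuous, with $d(f_{i-1},f_i)\le a$ for all $i$ and $f_m$ constant. Then $f_0$ has an $(r+a)$-continuous extension to $\Dsk^{k+1}$ whose image is the union of the images of the $f_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (i) and (ii) follow from the definition, and (iii) follows from the Lebesgue number lemma.
For (iv), put $F((1-\tau)z)=f_{\lfloor m\tau\rfloor}(z)$ for $z\in\Sph^k$ and $\tau\in[0,1]$.
Near a point where the index $\lfloor m\tau\rfloor$ equals $i$, only the indices $i$ and $i-1$ occur, so $F$ is $(r+a)$-continuous.
\end{proof}

\section{Ladders}\label{sec:ladders}
Let $\lambda\ge1$ and $q\ge2$ be integers, let $s>0$, and put $\rho_m=q^ms$.
Given points $o,x_1,\dots,x_L,y_1,\dots,y_L$ of $X$, define
\[
h_l(x)=d(y_l,x)-d(y_l,o).
\]
Each $h_l$ is $1$-Lipschitz and vanishes at $o$.
The points form a \emph{$(\lambda,q)$-ladder} of \emph{length} $L$ and \emph{size} $s$ if the following hold for all $l,m\in\{1,\dots,L\}$:
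\begin{enumerate}[(L1),nosep]
\item $d(o,x_m)\le\rho_m$;
\item $h_m(x_m)\ge-s$;
\item $h_l(x_m)\le-\lambda\rho_{m-1}$ if $l<m$;
\item $d(y_l,y_m)+d(y_m,o)\le d(y_l,o)+s$ if $l\le m$;
\item $d(y_m,o)\ge\lambda\rho_L$.
\end{enumerate}
Thus the points $y_1,\dots,y_L$ are far from $o$ and lie roughly in this order on a geodesic to $o$.
The point $x_m$ is deep inside the balls through $o$ centered at $y_1,\dots,y_{m-1}$, but it is not deep inside the one centered at $y_m$.

Fix an integer $\lambda\ge1$ and a function $N$ from the integers $q\ge2$ to the positive integers.
We call $X$ \emph{$(\lambda,N,\theta)$-tame} if it is $\theta$-roughly geodesic and, for every $q\ge2$, it has no $(\lambda,q)$-ladder of length $N(q)$ and size at least $\theta$.
Throughout this section, $\lambda$ and $N$ are fixed and we say \emph{$\theta$-tame}.
All constants depend only on $\lambda$, $N$ and the dimension $k$.
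A $\theta$-tame space is $\theta'$-tame for every $\theta'\ge\theta$, and multiplying its metric by $c>0$ makes it $c\theta$-tame.

\subsection{Filling spheres in balls}
For $k\ge0$, consider the following assertion.

\begin{quote}
$(\mathrm P_k)$\quad There is a constant $C_k\ge1$ with the following property.
If $X$ is $\theta$-tame, $B$ is a ball of $X$ and $r\ge\theta$, then every $r$-continuous map $f\colon\Sph^k\to B$ has a $C_kr$-continuous extension $F\colon\Dsk^{k+1}\to B$ with $\diam F\le C_k(\diam f+r)$.
\end{quote}

We prove it by induction on $k$.
Put $r_0=1$ and $r_{j+1}=C_jr_j$.
The first lemma uses the lower dimensions to subdivide a map without leaving a ball.

\begin{lemma}\label{lem:refine}
Assume $(\mathrm P_j)$ for all $j<k$. There is a constant $M_k$ with the following property.
Let $B$ be a ball in a $\theta$-tame space, let $P$ be a compact polyhedron of dimension at most $k$, and let $Q$ be a possibly empty subpolyhedron.
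Let $g\colon P\to B$ be $a$-continuous, where $a\ge\theta$, and continuous on $Q$.
Then there is an $r_k\theta$-continuous map $g'\colon P\to B$ with $g'=g$ on $Q$ and $d(g,g')\le M_ka$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:basic}(iii), we can triangulate $P$ so that $Q$ is a subcomplex and the $g$-image of each simplex has diameter at most $2a$.
Let $P_j$ be the union of $Q$ and the $j$-skeleton.
We construct an $r_j\theta$-continuous map $g'\colon P_j\to B$ with $d(g,g')\le M_ja$ on $P_j$.
On $P_0$, take $g'=g$ and $M_0=0$.

Suppose that $g'$ is defined on $P_j$, where $j<k$, and let $\sigma$ be a $(j+1)$-simplex not in $Q$.
Then $\diam g'(\partial\sigma)\le(2M_j+2)a$.
By $(\mathrm P_j)$ with $r=r_j\theta$, the map $g'$ has an $r_{j+1}\theta$-continuous extension to $\sigma$, with values in $B$, such that $\diam g'(\sigma)\le C_j(2M_j+2+r_j)a$.
Since $g'=g$ at the vertices of $\sigma$, we can take $M_{j+1}=C_j(2M_j+2+r_j)+2$.
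The extensions fit together by Lemma~\ref{lem:basic}(i).
\end{proof}

The second lemma pushes a sphere one unit toward a center.
The size of its jumps does not grow, so the lemma can be iterated.

\begin{lemma}\label{lem:push}
Assume $(\mathrm P_j)$ for all $j<k$. There is an integer constant $A\ge3$ with the following property.
If $X$ is $1$-tame, $R\ge1$, and $f\colon\Sph^k\to B(y,R)$ is $r_k$-continuous, then there is an $r_k$-continuous map $f'\colon\Sph^k\to B(y,R-1)$ with $d(f,f')\le A$.
\end{lemma}
\begin{proof}
Let $z\in\Sph^k$.
If $d(y,f(z))\le2$, put $g(z)=y$.
Otherwise, let $g(z)$ be the point with parameter $d(y,f(z))-2$ on a $1$-rough geodesic from $y$ to $f(z)$.
Then $g$ takes values in $B(y,R-1)$ and $d(f,g)\le3$, so $g$ is $(r_k+6)$-continuous.
Apply Lemma~\ref{lem:refine} to $g$ and the ball $B(y,R-1)$, with $Q=\emptyset$, and take $A=\lceil3+M_k(r_k+6)\rceil$.
\end{proof}

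\begin{theorem}\label{thm:fill}
Assertion $(\mathrm P_k)$ holds for every $k\ge0$.
\end{theorem}
\begin{proof}
Assume $(\mathrm P_j)$ for all $j<k$; for $k=0$ nothing is assumed.
As $X$ is $r$-tame, we may rescale and suppose that $r=\theta=1$.
Then $f$ is $r_k$-continuous.

A \emph{move} replaces an $r_k$-continuous map $\Sph^k\to B$ by another one at distance at most $A$.
By Lemma~\ref{lem:basic}(iv), it suffices to turn $f$ into a constant map by at most $K(\diam f+1)$ moves, where $K$ is a constant.
Indeed, the resulting extension is $(r_k+A)$-continuous and has diameter at most $\diam f+2AK(\diam f+1)$.
Iterating Lemma~\ref{lem:push} gives the following fact.
\begin{quote}
$(*)$\quad An $r_k$-continuous map from $\Sph^k$ into a ball $B(y,R')\subseteq B$ can be made constant by at most $R'+1$ moves.
\end{quote}

\emph{Parameters.}
Let $w=\diam f$ and put
\[
q=1+A(\lambda+1),\quad L=N(q),\quad s=\lceil w\rceil+A+5,\quad \rho_m=q^ms,\quad \Lambda=(\lambda+1)\rho_L+1 .
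\]
The numbers $q$ and $L$ are constants, so $\rho_L$ is at most a constant times $w+1$.
We show that $(\lambda+3)\rho_L$ moves suffice.

Let $p$ be the center of $B$, let $o$ be a point in the image of $f$, and let $\ell=d(p,o)$.
Let $R$ be the smaller of $\ell+w$ and the radius of $B$.
Then $\ell\le R\le\ell+w$, and the image of $f$ lies in $B(p,R)\subseteq B$.
Put $t^*=\lfloor\ell\rfloor-\Lambda$.
If $t^*\le0$, then $R\le\Lambda+w+1$, and $(*)$ finishes the proof.
Assume now that $t^*>0$.

\emph{The shrinking balls.}
Let $\gamma$ be a $1$-rough geodesic from $p$ to $o$.
For each integer $t\in[0,t^*]$, define
\[
B_t=B(\gamma(t),R-1-t),\qquad u_t(x)=d(\gamma(t),x)-(R-1-t),
\]
so that $B_t=\{x:u_t(x)\le0\}$.
Since $d(p,\gamma(t))\le t+1$, each $B_t$ is contained in $B$.
The radius of $B_t$ and the distance $d(\gamma(t),o)$ are both at least $\ell-t-1\ge(\lambda+1)\rho_L$.
The radius of $B_{t^*}$ is at most $\Lambda+w$.
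The triangle inequality gives
\begin{equation}\label{eq:u}
u_t\le u_{t'}+1\ \ \text{for } t\le t',\qquad u_{t+1}\le u_t+3,\qquad -w\le u_t(o)\le2 .
\end{equation}

\emph{The rounds.}
One application of Lemma~\ref{lem:push} turns $f$ into a map $f_0$ with image in $B_0\cap B(o,\rho_0)$. Put $t_0=0$.

Let $1\le m\le L$, and suppose that we have an integer $t_{m-1}<t^*$ and a map $f_{m-1}$ with image in $B_{t_{m-1}}\cap B(o,\rho_{m-1})$.
In round $m$, apply Lemma~\ref{lem:push} exactly $(\lambda+1)\rho_{m-1}$ times with center $\gamma(t_{m-1})$.
The radius of $B_{t_{m-1}}$ is large enough for this, and all the maps obtained take values in $B_{t_{m-1}}$.
The last map $f_m$ satisfies
\begin{equation}\label{eq:deep}
u_{t_{m-1}}\circ f_m\le-(\lambda+1)\rho_{m-1},
\end{equation}
and its image is within distance $\rho_{m-1}+A(\lambda+1)\rho_{m-1}=\rho_m$ of $o$.

Let $t_m$ be the largest integer in $[t_{m-1},t^*]$ such that $B_{t_m}$ contains the image of $f_m$.
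If $t_m=t^*$, we stop.
Otherwise, the image of $f_m$ contains a point $x_m\notin B_{t_m+1}$, and~\eqref{eq:u} gives
\begin{equation}\label{eq:shallow}
u_{t_m}(x_m)>-3 .
\end{equation}
In that case we put $y_m=\gamma(t_m)$ and continue.

\emph{We stop in one of the first $L$ rounds.}
Suppose not. We check that $o,x_1,\dots,x_L,y_1,\dots,y_L$ form a $(\lambda,q)$-ladder of size $s$.
Conditions (L1) and (L5) were noted above.
Since $h_l=u_{t_l}-u_{t_l}(o)$, the last part of~\eqref{eq:u} gives
\[
u_{t_l}-2\le h_l\le u_{t_l}+w .
\]
By~\eqref{eq:shallow}, $h_m(x_m)\ge-5\ge-s$, which is (L2).
If $l<m$, then $t_l\le t_{m-1}$, so~\eqref{eq:u} and~\eqref{eq:deep} give
\[
h_l(x_m)\le u_{t_{m-1}}(x_m)+1+w\le-(\lambda+1)\rho_{m-1}+s\le-\lambda\rho_{m-1},
\]
which is (L3).
Finally, for $l\le m$,
\[
d(y_l,y_m)+d(y_m,o)\le(t_m-t_l+1)+(\ell-t_m+1)\le d(y_l,o)+3,
\]
which gives (L4).
This ladder has length $N(q)$ and size $s\ge1$, contradicting tameness.

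Hence some $f_m$ with $m\le L$ takes values in $B_{t^*}$.
By $(*)$, at most $\Lambda+w+1$ further moves make it constant.
The rounds use at most $\sum_{m=1}^{L}(\lambda+1)\rho_{m-1}=(\rho_L-\rho_0)/A\le\rho_L$ moves.
In total we have made at most $\rho_L+\Lambda+w+2\le(\lambda+3)\rho_L$ moves.
\end{proof}

\subsection{Rips complexes and continuous fillings}
We translate Theorem~\ref{thm:fill} first to Rips complexes and then to ordinary topology.

\begin{corollary}\label{cor:rips}
Let $X$ be $\theta$-tame, let $B$ be a ball of $X$ or $X$ itself, and let $r\ge\theta$.
Every continuous map $\Sph^k\to\VR_r(B)$ is null-homotopic in $\VR_{2C_kr}(B)$.
In particular, $X$ is coarsely $k$-connected for all $k$, and every group acting geometrically on $X$ is of type $F_\infty$.
\end{corollary}
\begin{proof}
We may assume that the given map $\varphi$ is simplicial for a triangulation $T$ of $\Sph^k$.
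Its image has finitely many vertices, so we may also assume that $B$ is a ball.
For $z\in\Sph^k$, choose a vertex $v(z)$ of the smallest simplex of $T$ containing $z$, and put $f(z)=\varphi(v(z))$.
If $z'$ is close to $z$, then $v(z)$ and $v(z')$ lie in a common simplex.
Hence $f$ is $r$-continuous.

Let $F$ be the extension given by Theorem~\ref{thm:fill}.
Triangulate $\Dsk^{k+1}$ as the cone over $T$, and subdivide as in Lemma~\ref{lem:basic}(iii).
The values of $F$ at the vertices define a simplicial map $\Dsk^{k+1}\to\VR_{2C_kr}(B)$.
On the boundary, this map is the composition of $\varphi$ with the simplicial map defined by $v$.
The latter is a simplicial approximation to the identity, so the boundary map is homotopic to $\varphi$.
The statement on groups follows from Proposition~\ref{prop:brown}.
\end{proof}

The passage to continuous maps is by repeated subdivision, as in the study of asymptotic cones; compare~\cite{riley}.

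\begin{corollary}\label{cor:cont}
Let $X$ be complete and $\theta$-tame for every $\theta>0$, and let $B$ be a ball of $X$.
Every continuous map $f\colon\Sph^k\to B$ has a continuous extension $F\colon\Dsk^{k+1}\to B$ with $\diam F\le C'_k\diam f$, where $C'_k$ is a constant.
In particular, $X$ and its balls are weakly contractible.
If $X$ is also proper and has finite covering dimension, then $X$ and its balls are absolute retracts.
\end{corollary}
\begin{proof}
We may assume that $w=\diam f$ is positive. Put $\theta_j=2^{-j}w$.
Theorem~\ref{thm:fill} with $r=\theta_0$ gives an $r_{k+1}\theta_0$-continuous extension $F_0\colon\Dsk^{k+1}\to B$ of diameter at most $2C_kw$.

Given an $r_{k+1}\theta_j$-continuous extension $F_j$, apply Lemma~\ref{lem:refine} in dimension $k+1$, with $Q=\Sph^k$, $\theta=\theta_{j+1}$ and $a=r_{k+1}\theta_j$.
We obtain an $r_{k+1}\theta_{j+1}$-continuous extension $F_{j+1}\colon\Dsk^{k+1}\to B$ with $d(F_j,F_{j+1})\le M_{k+1}r_{k+1}\theta_j$.
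As $B$ is complete, the maps $F_j$ converge uniformly to an extension $F\colon\Dsk^{k+1}\to B$.
By Lemma~\ref{lem:basic}(ii), $F$ is $\varepsilon$-continuous for every $\varepsilon>0$, hence continuous.
Moreover, $\diam F\le(2C_k+4M_{k+1}r_{k+1})w$.

The diameter bound shows that $X$ and its balls are locally $k$-connected for all $k$.
The last statement now follows from Proposition~\ref{prop:AR}.
\end{proof}

\section{$(n,\delta)$-Hyperbolic spaces}\label{sec:hyp}
Let $n\ge1$, $\delta\ge0$, and $I=\{\pm1,\dots,\pm(n+1)\}$.
A metric space is \emph{$(n,\delta)$-hyperbolic}~\cite{JL} if, for every family $(z_i)_{i\in I}$ of its points, there is a permutation $\alpha\ne-\id$ of $I$ such that
\begin{equation}\label{eq:nhyp}
\sum_{i\in I}d(z_i,z_{-i})\le\sum_{i\in I}d(z_i,z_{\alpha(i)})+2\delta .
\end{equation}
The property passes to subsets.
Its link with injective hulls is the following theorem of Dress.

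\begin{proposition}\cite{dress,JL}\label{prop:dress}
A metric space $X$ is $(n,0)$-hyperbolic if and only if, for every finite $A\subseteq X$, the finite polyhedral complex $\calH(A)$ has dimension at most $n$.
\end{proposition}

In a ladder, the pairing of $x_m$ with $y_m$ is better than every other pairing, and this bounds the length.

\begin{lemma}\label{lem:hyp}
An $(n,\delta)$-hyperbolic space has no $(4(n+1),q)$-ladder of length $n+1$ and size $s\ge\delta$.
\end{lemma}
\begin{proof}
Suppose that there is such a ladder, and write $L=n+1$ and $\lambda=4L$.
Put $z_m=x_m$ and $z_{-m}=y_m$ for $1\le m\le L$, and let $\alpha$ satisfy~\eqref{eq:nhyp}.
Define $\omega_m=0$, $\omega_{-m}=d(y_m,o)$, and
\[
e(i,j)=d(z_i,z_j)-\omega_i-\omega_j .
\]
Subtracting $2\sum_i\omega_i$ from both sides of~\eqref{eq:nhyp}, we get
\begin{equation}\label{eq:e}
2\sum_{m=1}^{L}h_m(x_m)\le\sum_{i\in I}e(i,\alpha(i))+2s .
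\end{equation}
For positive $l$ and $m$, conditions (L1), (L4) and (L5) give
\[
e(-l,m)=h_l(x_m)\le\rho_L,\qquad e(l,m)\le2\rho_L,\qquad e(-l,-m)\le s-2\lambda\rho_L .
\]

We first claim that $\alpha$ maps every negative index to a positive one.
Otherwise, (L2) and~\eqref{eq:e} yield
\[
-2Ls\le(s-2\lambda\rho_L)+(2L-1)\cdot2\rho_L+2s .
\]
As $s\le\rho_L$, this gives $2\lambda\le6L+1$, which is false.

Thus $\alpha$ interchanges the positive and the negative indices.
There are permutations $\pi,\pi'$ of $\{1,\dots,L\}$, not both the identity, with $\alpha(m)=-\pi(m)$ and $\alpha(-\pi'(m))=m$.
For a permutation $\sigma$, put $S(\sigma)=\sum_mh_{\sigma(m)}(x_m)$.
Then~\eqref{eq:e} reads $2S(\id)\le S(\pi)+S(\pi')+2s$.
Whether or not one of $\pi,\pi'$ is the identity, it follows that some $\sigma\in\{\pi,\pi'\}$ satisfies $\sigma\ne\id$ and $S(\id)\le S(\sigma)+2s$.

Let $m$ be the largest index moved by $\sigma$. Then $m\ge2$ and $\sigma(m)<m$.
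Canceling the terms with index greater than $m$ and using (L1)--(L3), we obtain
\[
-ms\le\sum_{j\le m}h_j(x_j)\le\sum_{j<m}h_{\sigma(j)}(x_j)+h_{\sigma(m)}(x_m)+2s\le(m-1-\lambda)\rho_{m-1}+2s .
\]
As $s\le\rho_{m-1}$, this gives $\lambda\le2m+1\le2L+1$, a contradiction.
\end{proof}

We can now state the higher-rank version of Rips' theorem.

\begin{theorem}\label{thm:hyp}
For all $n\ge1$ and $k\ge0$ there is a constant $C=C(n,k)$ with the following property.
If $X$ is $(n,\delta)$-hyperbolic and $\theta$-roughly geodesic, and $r\ge\max\{\delta,\theta\}$, then every continuous map $\Sph^k\to\VR_r(X)$ is null-homotopic in $\VR_{Cr}(X)$.
The same holds with any ball of $X$ in place of $X$.
Every group acting geometrically on $X$ is of type $F_\infty$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:hyp}, $X$ is $(\lambda,N,\max\{\delta,\theta\})$-tame for $\lambda=4(n+1)$ and the constant function $N=n+1$.
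Apply Corollary~\ref{cor:rips}.
\end{proof}

\begin{corollary}\label{cor:sub}
If a group acts properly on an $(n,\delta)$-hyperbolic space with a weakly quasiconvex orbit, then it is of type $F_\infty$.
\end{corollary}
\begin{proof}
The orbit is $(n,\delta)$-hyperbolic and roughly geodesic, and the action on it is geometric.
\end{proof}

By~\cite{JL}, this applies to subgroups of Helly groups and of hierarchically hyperbolic groups, acting on the spaces considered there.
In the other direction, Bieri's subgroup of a product of $m\ge3$ free groups of rank two is finitely presented but not of type $F_m$~\cite{bieri}.
Although it acts properly on an $(m,0)$-hyperbolic product of trees, it has no geometric action on any roughly geodesic $(n,\delta)$-hyperbolic space.

A Cayley graph is \emph{almost convex}~\cite{cannon} if any two vertices of a ball that are at distance at most $2$ are joined within that ball by a path of uniformly bounded length.

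\begin{corollary}
Every locally finite $(n,\delta)$-hyperbolic Cayley graph is almost convex.
\end{corollary}
\begin{proof}
Let $\theta=\max\{1,\delta\}$ and $a=\lceil2C_0\theta\rceil$, and let $x,y\in B(p,R)$ with $d(x,y)\le2$.
If $R\le a$, join $x$ and $y$ through $p$.
Otherwise, move each of them $a$ steps toward $p$, stopping at $p$ if it is reached.
This gives $x',y'\in B(p,R-a)$ with $d(x',y')\le2a+2$.
By $(\mathrm P_0)$ and Lemma~\ref{lem:basic}(iii), $x'$ and $y'$ are joined in $B(p,R-a)$ by a chain of bounded diameter with steps of length at most $a$.
Filling in the steps by shortest paths gives a walk from $x$ to $y$ in $B(p,R)$ of bounded diameter.
The degrees are bounded, so this walk contains a path of bounded length.
\end{proof}

When $\delta=0$, holes are excluded at all scales.

\begin{theorem}\label{thm:comb}
Let $X$ be a complete geodesic space of finite combinatorial dimension.
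Then $X$ and its balls are weakly contractible.
If $X$ is proper, then $X$ and its balls are absolute retracts, and hence contractible.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:dress}, $X$ is $(n,0)$-hyperbolic for some $n\ge1$.
By Lemma~\ref{lem:hyp}, it is $\theta$-tame for every $\theta>0$, with $\lambda$ and $N$ independent of $\theta$.
In view of Corollary~\ref{cor:cont}, it remains to bound the covering dimension of $X$ when $X$ is proper.

Let $K\subseteq X$ be compact, and let $A$ be a finite $\varepsilon$-dense subset of $K$.
As $\calH(A)$ is injective, the embedding $A\to\calH(A)$ extends to a $1$-Lipschitz map $\psi\colon K\to\calH(A)$.
Suppose that $\psi(x)=\psi(x')$, and take $a,a'\in A$ within $\varepsilon$ of $x,x'$, respectively.
Then $d(a,a')=d(\psi(a),\psi(a'))\le2\varepsilon$, so $d(x,x')\le4\varepsilon$.
Thus $K$ admits maps with arbitrarily small fibers to polyhedra of dimension at most $n$, which implies $\dim K\le n$.
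By the countable sum theorem, $\dim X\le n$ (see~\cite{engelking} for both facts).
\end{proof}

\begin{corollary}
Every asymptotic cone of a roughly geodesic $(n,\delta)$-hyperbolic space is weakly contractible.
Every proper geodesic space that is not contractible has infinite combinatorial dimension.
\end{corollary}
\begin{proof}
The asymptotic cones are complete, geodesic and $(n,0)$-hyperbolic~\cite{JL}, so both statements follow from Theorem~\ref{thm:comb}.
\end{proof}

\section{Finite-dimensional normed spaces}\label{sec:normed}
A subset of a normed space is \emph{geodesic} if any two of its points $x,y$ are joined within the subset by a curve of length $\|x-y\|$.
For a strictly convex norm, these are just the convex sets.
For the $\ell_1$-norm, they are the sets connected by coordinatewise monotone curves.
The topology of the latter is known from the theory of suns~\cite{BH,brownAL}, and their cubical counterparts are the lopsided sets~\cite{BCDK}.
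A normed space is $(n,\delta)$-hyperbolic for some $n$ and $\delta$ only if its norm is polyhedral~\cite{JL}, so Section~\ref{sec:hyp} does not cover general norms.
For these, we bound ladders by convexity and a volume count.

\begin{lemma}\label{lem:normed}
Every $(2,q)$-ladder in a real normed space of dimension $n$ has length at most $(2q+1)^n$.
\end{lemma}
\begin{proof}
Translate so that $o=0$, and put $\xi_m=x_m/\rho_m$. By (L1), $\|\xi_m\|\le1$.
Let $l<m$.
The function $h_l$ is convex and vanishes at $0$, so (L3) gives
\[
h_l(\rho_l\xi_m)\le\frac{\rho_l}{\rho_m}\,h_l(x_m)\le-\frac{2\rho_l}{q}.
\]
By (L2), $h_l(\rho_l\xi_l)\ge-s\ge-\rho_l/q$.
Since $h_l$ is $1$-Lipschitz, $\|\xi_l-\xi_m\|\ge1/q$.
Hence the open balls of radius $1/(2q)$ around the points $\xi_m$ are disjoint.
They lie in a ball of radius $1+1/(2q)$, and comparing volumes proves the lemma.
\end{proof}

\begin{theorem}\label{thm:normed}
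Let $X$ be a nonempty subset of a finite-dimensional real normed space.
If $X$ is roughly geodesic, then it is coarsely $k$-connected for all $k$.
If $X$ is closed and geodesic, then $X$ and its balls are absolute retracts, and hence contractible.
\end{theorem}
\begin{proof}
Let $n$ be the dimension.
By Lemma~\ref{lem:normed}, a $\theta$-roughly geodesic subset is $(2,N,\theta)$-tame for $N(q)=(2q+1)^n+1$.
A closed subset is proper and has covering dimension at most $n$.
Apply Corollaries~\ref{cor:rips} and~\ref{cor:cont}.
\end{proof}

\begin{corollary}
No closed manifold of positive dimension, with any geodesic metric inducing its topology, admits a distance-preserving embedding into a finite-dimensional normed space.
\end{corollary}

Both hypotheses of Theorem~\ref{thm:normed} matter.
Every metric space embeds isometrically into some normed space, so finite dimension cannot be dropped.
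The unit sphere of a finite-dimensional normed space of dimension at least two is bi-Lipschitz equivalent to a geodesic space, so geodesics cannot be replaced by curves that are shortest up to an arbitrary constant factor.

\section{Median spaces}\label{sec:median}
A metric space is \emph{median} if, for any three of its points, there is a unique point lying between each two of them.
Examples are $\ell_1^{\,n}$ and the vertex sets of median graphs, that is, of the $1$-skeleta of CAT(0) cube complexes.
A \emph{wall} is a partition into two nonempty convex sets.
Two walls \emph{cross} if all four intersections of their sides are nonempty.
The \emph{rank} is the supremum of the number of pairwise crossing walls in a finite median subalgebra.
The rank of a median graph is the dimension of its cube complex.

\begin{proposition}\cite{bowditch}\label{prop:median}
Every finite subset of a median space lies in a finite median subalgebra $\Pi$.
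The walls of $\Pi$ carry positive weights such that the distance between two points of $\Pi$ is the total weight of the walls separating them.
\end{proposition}

\begin{lemma}\label{lem:median}
A median space of rank at most $n$ has no $(4(n+2),q)$-ladder of length $n+2$.
\end{lemma}
\begin{proof}
Suppose that there is such a ladder, and write $L=n+2$ and $\lambda=4L$.
Let $\Pi$ be a finite median subalgebra containing it, and let $\mu$ denote total weight.
For $v\in\Pi$, let $W(v)$ be the set of walls of $\Pi$ separating $v$ from $o$.
Then $d(v,v')=\mu(W(v)\mathbin{\triangle}W(v'))$, and therefore
\[
h_l(x)=\mu(W(x))-2\mu\bigl(W(x)\cap W(y_l)\bigr).
\]
Condition (L4) says that $\mu(W(y_m)\setminus W(y_l))\le s/2$ for $l\le m$.

Fix $m\in\{2,\dots,L\}$, and let $U_m=\bigl(W(x_m)\cap W(y_{m-1})\bigr)\setminus W(y_m)$.
By (L2) and (L3),
\[
2\mu(U_m)\ge h_m(x_m)-h_{m-1}(x_m)\ge(\lambda-1)\rho_{m-1}.
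\]
Delete from $U_m$ the sets
\[
W(x_j)\ \ (j<m),\qquad W(y_{m-1})\setminus W(y_j)\ \ (j<m-1),\qquad W(y_j)\setminus W(y_m)\ \ (j>m).
\]
Their total weight is at most $(L-1)\rho_{m-1}+(L-2)s/2$, which is less than $(\lambda-1)\rho_{m-1}/2$.
So some wall $H_m$ remains.
It lies in $W(x_m)$ but in no $W(x_j)$ with $j<m$, and it lies in $W(y_j)$ exactly when $j<m$.

Let $2\le l<m\le L$.
The set $W(o)$ contains neither $H_l$ nor $H_m$, and $W(y_1)$ contains both.
The set $W(x_l)$ contains only $H_l$, and $W(y_l)$ contains only $H_m$.
Hence $H_l$ and $H_m$ cross.
We have found $n+1$ pairwise crossing walls $H_2,\dots,H_L$, a contradiction.
\end{proof}

Lemma~\ref{lem:median} and Corollaries~\ref{cor:rips} and~\ref{cor:cont} give the following.

\begin{theorem}\label{thm:median}
Let $X$ be a nonempty subset of a median space of finite rank.
If $X$ is roughly geodesic, then it is coarsely $k$-connected for all $k$.
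If $X$ is complete and geodesic, then $X$ and its balls are weakly contractible.
\end{theorem}

As in Corollary~\ref{cor:sub}, we can apply this to an orbit.

\begin{corollary}
A group acting properly on a finite-dimensional median graph with a weakly quasiconvex orbit is of type $F_\infty$.
In particular, let $\Gamma$ be a subgroup of a finitely generated right-angled Artin group.
If every element of $\Gamma$ is represented by some geodesic word in the standard generators whose prefixes stay within a fixed distance of $\Gamma$, then $\Gamma$ is of type $F_\infty$.
\end{corollary}

\section{Conclusion}
We showed that a roughly geodesic space without long ladders is coarsely $k$-connected for all $k$, and that fillings can be kept inside any given ball with linear control on their diameter.
This covers $(n,\delta)$-hyperbolic spaces, subsets of finite-dimensional normed spaces, and subsets of median spaces of finite rank.
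As consequences, groups acting geometrically on roughly geodesic $(n,\delta)$-hyperbolic spaces are of type $F_\infty$, and proper geodesic spaces of finite combinatorial dimension are contractible.

Our constants grow with $k$, and our fillings need not be Lipschitz.
Is some Rips complex of a geodesic $(n,\delta)$-hyperbolic space contractible, as it is for $n=1$ and for the integer lattices~\cite{virk}?
Does such a space satisfy a coarse quadratic isoperimetric inequality?
Is every closed geodesic subset of a finite-dimensional normed space a Lipschitz retract of that space?

\end{document}
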